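# The Nash system converges to the master equation uniformly in the time horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardaliaguet, Delarue, Lasry and Lions proved that the $N$-player Nash system of a Lasry–Lions monotone game converges to the master equation at rate $C_T/N$, where $T$ is the horizon. We make this convergence uniform in $T$. Under their hypotheses, with zero or small common noise, the equilibrium feedbacks converge in supremum norm at rate $C/N$, with $C$ independent of $T$. The value functions converge at rate $C(1+T)/N$, which is optimal in both $N$ and $T$. For common noise of arbitrary intensity and sufficiently smooth data, the same estimates hold with $N^{-\gamma}$ in place of $N^{-1}$, for some $\gamma>1/2$. Uniform-in-time propagation of chaos follows.

## 1. Introduction

### 1.1 Setting

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, and let $\mathcal P$ be the set of probability measures on $\mathbb T$, with the Monge–Kantorovich distance $\mathbf d_1$. For $\mathbf x\in\mathbb T^N$ put $m_{\mathbf x}=\frac1N\sum_j\delta_{x_j}$ and $m^i_{\mathbf x}=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}$. We write $D_j=D_{x_j}$.

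Closed-loop equilibria of the $N$-player game with common noise of intensity $\beta\ge0$ are described by the Nash system
$$
\begin{aligned}
&-\partial_tv^i-\sum_j\Delta_jv^i-\beta\sum_{j,k}\operatorname{Tr}D^2_{jk}v^i+H(x_i,D_iv^i)+\sum_{j\ne i}D_pH(x_j,D_jv^j)\cdot D_jv^i=F(x_i,m^i_{\mathbf x}),\\
&v^i(T,\mathbf x)=G(x_i,m^i_{\mathbf x}).
\end{aligned}\tag{1.1}
$$
The master equation for $U(t,x,m)$ is
$$
\begin{aligned}
&-\partial_tU-(1+\beta)\Delta_xU+H(x,D_xU)-(1+\beta)\int\operatorname{div}_yD_mU\,dm+\int D_mU\cdot D_pH(y,D_xU(t,y,m))\,dm\\
&\qquad-2\beta\int\operatorname{div}_xD_mU\,dm-\beta\iint\operatorname{Tr}D^2_{mm}U\,dm\,dm=F(x,m),\qquad U(T)=G.
\end{aligned}\tag{1.2}
$$

We keep the hypotheses of [1], with the convexity condition as in the published version.

**Assumption (A).**

- $H$ is smooth and globally Lipschitz, and $0<D^2_{pp}H\le CI$.
- $F$ and $G$ are monotone: $\int(F(x,m)-F(x,m'))\,d(m-m')\ge0$, and likewise for $G$.
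- Conditions (HF2($n+1$)) and (HG2($n+2$)) of [1] hold for some integer $n\ge2$ and some $\alpha\in(0,1)$. That is, $F$, $\frac{\delta F}{\delta m}$ and $\frac{\delta^2F}{\delta m^2}$ are bounded in $C^{n+1+\alpha}$ in each space variable, mixed derivatives included, uniformly in $m$. Moreover $\frac{\delta^2F}{\delta m^2}$ is Lipschitz in $m$ for this norm. The same holds for $G$ with $n+2$ in place of $n+1$.

Under (A), both (1.1) and (1.2) have unique classical solutions [1]. We compare $v^i$ with
$$u^i(t,\mathbf x)=U(t,x_i,m^i_{\mathbf x}).$$

### 1.2 Previous results

The convergence theorem of [1] states that $|v^i-u^i|\le C_T/N$. The bound is averaged over $i$ in the 2015 version and pointwise in the book. Its proof uses Gronwall's lemma on $[0,T]$, so it gives at best a constant exponential in $T$.

Later work extended this theorem in several directions:

- fluctuations, large deviations and sharp propagation of chaos [3, 10];
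- data that are only Lipschitz in the measure [4];
- qualitative convergence without monotonicity [5, 6];
- direct estimates on the Nash system, including non-symmetric games and games of controls [7, 8, 9].

These results on games concern a fixed horizon.

The long-time behaviour of the limit problem was analysed by Cardaliaguet and Porretta [11] and, with common noise, by Cardaliaguet, Maillet and Yan [12]. Cohen and Zitridis [14] prove turnpike estimates for open-loop, displacement monotone $N$-player games.

To our knowledge, the only horizon-uniform convergence theorem for the Nash system is that of Redaelli [13]. It treats linear-quadratic games with strongly displacement monotone costs and no common noise. As noted in [13], the Lasry–Lions monotone case has an apparent obstruction. Cardaliaguet and Rainer [15] found ergodic $N$-player games whose equilibrium payoffs have many limits, although the mean field game has a unique equilibrium.

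### 1.3 Results

**Theorem 1.** *Assume (A). There are $\beta_0>0$, $\gamma_0\in(\frac12,1]$ and $C$, depending only on $d,n,H,F,G$, with the following property. Suppose that either*

1. *$0\le\beta\le\beta_0$, and set $\gamma=1$; or*
2. *$\beta\ge0$ is arbitrary and $n>\frac d2+1$, and set $\gamma=\gamma_0$.*

*Then for all $T>0$, $N\ge2$, $t\in[0,T]$ and $i,j\le N$,*
$$\|D_jv^i(t)-D_ju^i(t)\|_\infty\le CN^{-\gamma},\tag{1.3}$$
$$\|v^i(t)-u^i(t)\|_\infty\le C(1+T-t)N^{-\gamma},\tag{1.4}$$
$$\operatorname{osc}_{\mathbb T^N}\big(v^i(t)-u^i(t)\big)\le CN^{-\gamma}\log N.\tag{1.5}$$

By (1.3), the Nash feedback $-D_pH(x_i,D_iv^i)$ is within $CN^{-\gamma}$ of the mean field feedback, at every time and in every configuration. By (1.4), the equilibrium cost per unit time is within $CN^{-\gamma}$ of the mean field one for all $T\ge1$. So the multiplicity of limits found in [15] does not arise from finite-horizon equilibria, however fast $T$ grows with $N$.

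Let $B^1,\dots,B^N,W$ be independent Brownian motions. The equilibrium trajectories solve
$$dY^i_s=-D_pH\big(Y^i_s,D_iv^i(s,\mathbf Y_s)\big)ds+\sqrt2\,dB^i_s+\sqrt{2\beta}\,dW_s,$$
with $\mathbf Y_0$ independent of the noises. Set $\epsilon_N=N^{-1/2}$ if $d=1$, $\epsilon_N=(\log N/N)^{1/2}$ if $d=2$, and $\epsilon_N=N^{-1/d}$ if $d\ge3$.

**Corollary 2.** *In the setting of Theorem 1, let $(m_s)$ be the mean field equilibrium flow started from $m_0\in\mathcal P$. There are $C,\lambda>0$, independent of $T,N,\beta$ and the initial data, such that*
$$\mathbb E\,\mathbf d_1(m_{\mathbf Y_s},m_s)\le C\big(\epsilon_N+e^{-\lambda s}\,\mathbb E\,\mathbf d_1(m_{\mathbf Y_0},m_0)\big),\qquad0\le s\le T.$$

**Sharpness.** Take $H=\sqrt{1+|p|^2}-1$, $G=0$ and $F(x,m)=|\int e^{2\pi\mathrm iy_1}m(dy)|^2$. Then (A) holds. Here $D_iv^i=D_xU=0$, all drifts vanish, and a direct computation gives
$$v^i-u^i=\frac1{N-1}\int_0^{T-t}(1-e^{-8\pi^2s})\,ds.$$
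Hence (1.4) with $\gamma=1$ is optimal for large $N$ and $T$. We do not know whether one can take $\gamma=1$ for large $\beta$.

### 1.4 Method

Section 3 shows that the linearized equilibrium flow and a transposed version of it are both exponentially stable. The use of the Lasry–Lions inequality there follows [11, 12]. The principle that linearized stability yields time-uniform particle estimates appears, for uncontrolled systems, in Delarue and Tse [16].

The main step is Proposition 11, which transfers this stability to the linearized $N$-player system. It rests on an exact duality with an empirical measure weighted by martingales. This is an infinitesimal version of Lacker's change-of-measure argument [5].

We apply Proposition 11 twice. With one kernel, it shows that the particle system mixes in time $O(\log N)$. With the other, it controls $D_i(v^i-u^i)$. The two estimates close a bootstrap because the consistency error is much smaller than $N^{-1/2}/\log N$.

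## 2. Notation and tools

Constants $C,\lambda>0$ depend only on $d,n,H,F,G$, **never on $T$, $N$ or $\beta$**. The constant $C_\tau$ may also depend on the length $\tau\ge1$ of a time window. The symbol $o(1)$ denotes a quantity tending to $0$ as $N\to\infty$, with the same uniformity as $C$. All times lie in $[0,T]$. "Gronwall's lemma" includes its version with kernel $(s-r)^{-1/2}$.

Let $\|\cdot\|_{-k}$ be the norm of $(C^k(\mathbb T))'$. Thus $\|\cdot\|_{-0}=\|\cdot\|_{TV}$, and $\|m-m'\|_{-1}$ is equivalent to $\mathbf d_1(m,m')$. We abbreviate $\|\cdot\|=\|\cdot\|_{-n}$, and let $\mathcal X$ be the closure of the finite signed measures in this norm. Since $n\ge2$, the space $\mathcal X$ contains $\operatorname{div}c$ for every vector measure $c$.

Put
$$K(t,m)(x,y)=\frac{\delta U}{\delta m}(t,x,m,y),\qquad b=-D_pH(x,D_xU),\qquad\Gamma=D^2_{pp}H(x,D_xU),$$
$$\ell=F-H(x,D_xU)-b\cdot D_xU.$$
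The kernel $K$ is normalized by $\int K(x,y)\,m(dy)=0$. We write $D_1K$ and $D_2K$ for its derivatives in the two space variables, so $D_mU=D_2K$. We also write
$$K\rho(x)=\langle K(x,\cdot),\rho\rangle,\qquad K^*\rho(y)=\langle K(\cdot,y),\rho\rangle,\qquad D_2K[c](x)=\int D_2K(x,y)\cdot c(dy).$$
The kernels $F'=\frac{\delta F}{\delta m}$ and $G'=\frac{\delta G}{\delta m}$ act in the same way. By monotonicity, $\langle F'\rho,\rho\rangle\ge0$ and $\langle G'\rho,\rho\rangle\ge0$ when $\rho$ has zero mass.

By the well-posedness theorem of [1], the functions $U$, $K$ and $\frac{\delta^2U}{\delta m^2}$ are continuous in $(t,m)$ with values in $C^{n+2}$, $C^{n+2,n+1}$ and $C^{n+2,n,n}$. The resulting bounds depend on $T$. We use them only to justify computations.

### One particle in an environment

Let $\omega=\sqrt{2\beta}\,W$ and $S_{r,s}\varphi(x)=(e^{(s-r)\Delta}\varphi)(x+\omega_s-\omega_r)$. Pathwise,
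$$\|S_{r,s}^*\sigma\|_{-k}\le\|\sigma\|_{-k},\qquad\|S^*_{r,s}\operatorname{div}\sigma\|_{-k}\le C(s-r)^{-1/2}\|\sigma\|_{-k}.\tag{2.1}$$
For a continuous vector field $a_s(x)$, let $\Pi^a_{r,s}$ be the transition operator of $dY=a_s(Y)ds+\sqrt2\,dB+d\omega$, with the path $\omega$ frozen. Duhamel's formula reads
$$\Pi^a_{r,s}\varphi=S_{r,s}\varphi+\int_r^sS_{r,q}\big(a_q\cdot D\Pi^a_{q,s}\varphi\big)\,dq.$$

**Lemma 3.** *Let $j\ge0$ and $\sup_s\|a_s\|_{C^j}\le\Lambda$. With constants depending only on $\Lambda$, $j$ and the dimension,*
$$\|D\Pi^a_{r,s}\varphi\|_{C^j}\le Ce^{-\lambda(s-r)}\min\big\{\|D\varphi\|_{C^j},\ (s-r)^{-1/2}\|\varphi\|_{C^j}\big\}.$$

*Proof.* Translating by $\omega$, we may assume $\omega=0$. For $s-r\le2$ the bounds follow from Duhamel's formula and Gronwall's lemma.

The transition density over a unit time is bounded below [17]. Hence $\operatorname{osc}\Pi^a_{r,s}\varphi\le Ce^{-\lambda(s-r)}\operatorname{osc}\varphi$. For $s-r>2$, use this on $[r+1,s]$. Then apply the short-time smoothing bound $j+1$ times on $[r,r+1]$, and decrease $\lambda$. ∎

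### Backward equations

Write $\mathbb E_r$ for conditional expectation given the past up to time $r$. Let $a$ be a bounded adapted field. We say that a bounded adapted $C^1$-valued process $z$ *has $a$-data $(g,f)$* if
$$z_r=\mathbb E_r\Big[\Pi^a_{r,T}\,g+\int_r^T\Pi^a_{r,s}f_s\,ds\Big]\qquad\text{for all }r.$$
Duhamel's formula, together with uniqueness for the resulting linear integral equation, gives
$$z\text{ has $0$-data }(g,\ f+a\cdot Dz)\iff z\text{ has $a$-data }(g,f).\tag{2.2}$$

Let $a$ be adapted to $W$, let $\mu_t\in\mathcal P$, and put $\mu_s=(\Pi^a_{t,s})^*\mu_t$. Apply Itô's formula for flows of conditional laws ([1, Section 5], [2, Theorem 4.17]) and use (1.2). This shows that $u_s=U(s,\cdot,\mu_s)$ has $0$-data
$$\Big(G(\cdot,\mu_T),\quad F(\cdot,\mu_s)-H(\cdot,Du_s)-D_2K(s,\mu_s)\big[\mu_s\,(a_s-b(s,\cdot,\mu_s))\big]\Big).\tag{2.3}$$

The *equilibrium flow* from $(t,m)$ is the solution of the McKean–Vlasov equation
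$$m_s=S^*_{t,s}m-\int_t^sS^*_{r,s}\operatorname{div}\big(m_r\,b(r,\cdot,m_r)\big)\,dr.\tag{2.4}$$
It is defined for every continuous path $\omega$ and has the flow property. A subscript $s$ on $K,b,\Gamma,\ell,F',G'$ means evaluation at $(s,m_s)$. We write $\Pi$ for the transition operator of the field $b_s$, and "data" means $b_s$-data.

## 3. Horizon-free estimates on the master equation

**Lemma 4.** *We have $\|D_xU(t,\cdot,m)\|_{C^{n+1}}\le C$ and $|U|\le C(1+T-t)$.*

*Proof.* Let $u_s=U(s,\cdot,m_s)$ and $a_s=-\int_0^1D_pH(\cdot,\theta Du_s)\,d\theta$. This field is bounded because $H$ is Lipschitz. By (2.2) and (2.3), $u$ has $a$-data $(G,F-H(\cdot,0))$. This bounds $|U|$, and Lemma 3 bounds $\|D_xU\|_\infty$.

Differentiating the equation with $0$-data in $x_l$ shows that $\partial_lu$ has data
$$\big(\partial_lG,\ \partial_lF-(\partial_{x_l}H)(\cdot,Du)\big).$$
Suppose $D_xU$ is uniformly bounded in $C^j$ for some $j\le n$. Then so are $b$ and this source term, and Lemma 3 bounds $D_xU$ in $C^{j+1}$. ∎

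Fix an equilibrium flow from $(t,m)$. Let $c$ be a bounded adapted process of vector measures. We say that a measure-valued process $\rho$ *has flux $c$* if $\rho_t$ is deterministic and
$$\rho_s=\Pi_{t,s}^*\rho_t-\int_t^s\Pi^*_{r,s}\operatorname{div}c_r\,dr.\tag{3.1}$$
Equivalently, $\rho_s=S^*_{t,s}\rho_t-\int_t^sS^*_{r,s}\operatorname{div}(b_r\rho_r+c_r)\,dr$. If $\rho_t$ has zero mass, Lemmas 3 and 4 give, for $1\le k\le n+1$,
$$\|\rho_s\|_{-k}\le Ce^{-\lambda(s-t)}\|\rho_t\|_{-k}+C\int_t^se^{-\lambda(s-r)}\|c_r\|_{TV}\,dr.\tag{3.2}$$

**Lemma 5.** *Let $\rho$ have flux $c$.*

*(i) If $z$ has data $(g,f)$, then*
$$\langle z_t,\rho_t\rangle=\mathbb E\Big[\langle g,\rho_T\rangle+\int_t^T\big(\langle f_s,\rho_s\rangle-\langle Dz_s,c_s\rangle\big)ds\Big].$$

*(ii) If $\rho$ has zero mass, then $z_s=K_s\rho_s$ has data*
$$\big(G'_T\rho_T,\quad F'_s\rho_s-D_2K_s[c_s+m_s\Gamma_sDz_s]\big).$$

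*Proof.* (i) Insert (3.1) in $\mathbb E[\langle g,\rho_T\rangle+\int_t^T\langle f_s,\rho_s\rangle ds]$ and apply Fubini's theorem. Conditioning at time $r$, we obtain $\langle z_t,\rho_t\rangle+\mathbb E\int_t^T\langle Dz_r,c_r\rangle dr$.

(ii) Put $Q_s\sigma=D_2K_s[m_s\Gamma_sD(K_s\sigma)]$. Let $\sigma=m'-m$ with $m'\in\mathcal P$. Apply (2.3) with $a_s=b_s$ and $\mu_t=m+\varepsilon\sigma$. Then $\mu_s=m_s+\varepsilon\Pi^*_{t,s}\sigma$, and
$$b_s-b(s,\cdot,\mu_s)=\varepsilon\,\Gamma_sD(K_s\Pi_{t,s}^*\sigma)+o(\varepsilon).$$
Differentiate at $\varepsilon=0$ and use (2.2). For $r=t$ we obtain
$$K_r\sigma=\mathbb E_r\Big[\Pi_{r,T}G'_T\Pi^*_{r,T}\sigma+\int_r^T\Pi_{r,s}(F'_s-Q_s)\Pi^*_{r,s}\sigma\,ds\Big].\tag{3.3}$$
By the flow property, (3.3) holds for every $r\ge t$. Each side is a kernel, of class $C^1$ in its last variable, tested against $\sigma$. So (3.3) holds for every zero-mass measure $\sigma$ known at time $r$, and also for $\sigma=\operatorname{div}c_r$.

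Now write $\rho_s=\Pi^*_{r,s}\rho_r-\int_r^s\Pi^*_{q,s}\operatorname{div}c_q\,dq$, and use (3.3) at the times $r$ and $q$:
$$\mathbb E_r\Big[\Pi_{r,T}G'_T\rho_T+\int_r^T\Pi_{r,s}(F'_s-Q_s)\rho_s\,ds\Big]=K_r\rho_r-\mathbb E_r\int_r^T\Pi_{r,q}K_q\operatorname{div}c_q\,dq.$$
Since $K_q\operatorname{div}c_q=-D_2K_q[c_q]$, this is the claim. ∎

We consider three types of zero-mass perturbation $\rho$ of the flow $(m_s)$.

- **Type I (linearized):** the flux is $c_s=-m_s\Gamma_sD(K_s\rho_s)$.
- **Type II (transposed):** the flux is $c_s=-m_s\Gamma_sD(K_s^*\rho_s)$.
- **Type III (nonlinear):** $\rho_s=m'_s-m_s$, where $m'$ is another equilibrium flow. The flux is $c_s=m_s'(b'_s-b_s)$, with $b_s'=b(s,\cdot,m_s')$.

For types I and II, (3.1) is a linear Volterra equation and has a unique solution.

**Proposition 6.** *We have $\|K(t,m)\|_{C^{n+2,n+1}}\le C$. Moreover, there is $p\in(2,3]$, depending only on $d,n,H,F,G$, such that for all three types and $1\le k\le n+1$,*
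$$\big(\mathbb E\|\rho_s\|_{-k}^p\big)^{1/p}\le Ce^{-\lambda(s-t)}\|\rho_t\|_{-k}.\tag{3.4}$$

*Proof.* **Step 1: energy inequality.** Put $A^2=\mathbb E\int_t^T\|c_s\|^2_{TV}\,ds$, which is finite. For types I and II, let $z=K\rho$ and $z^*=K^*\rho$. By Lemma 5(ii), the integrand in Lemma 5(i) is
$$\langle F'\rho,\rho\rangle-\langle Dz^*,c+m\Gamma Dz\rangle-\langle Dz,c\rangle.$$
For type I this equals $\langle F'\rho,\rho\rangle+\int\Gamma Dz\cdot Dz\,dm$. For type II it equals $\langle F'\rho,\rho\rangle+\int\Gamma Dz^*\cdot Dz^*\,dm$. Monotonicity and the inequality $|\Gamma\xi|^2\le C\,\Gamma\xi\cdot\xi$ give
$$A^2\le C\langle z_t,\rho_t\rangle.\tag{3.5}$$

For type III, let $u_s=U(s,\cdot,m_s)$, $u_s'=U(s,\cdot,m_s')$ and $z=u'-u$. Put
$$\mathcal B(\xi',\xi)=H(x,\xi')-H(x,\xi)-D_pH(x,\xi)\cdot(\xi'-\xi).$$
Since $0\le D^2_{pp}H\le CI$, we have $\mathcal B(\xi',\xi)\ge C^{-1}|D_pH(x,\xi')-D_pH(x,\xi)|^2$. The process $z$ has data
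$$\big(G(\cdot,m'_T)-G(\cdot,m_T),\quad F(\cdot,m'_s)-F(\cdot,m_s)-\mathcal B(Du'_s,Du_s)\big).\tag{3.6}$$
The integrand in Lemma 5(i) is therefore
$$\langle F(m')-F(m),\rho\rangle+\langle\mathcal B(Du',Du),m\rangle+\langle\mathcal B(Du,Du'),m'\rangle.$$
So (3.5) holds for type III as well.

In all three cases, (3.2) gives
$$\sup_s\mathbb E\|\rho_s\|_{-k}^2+\mathbb E\int_t^T\|\rho_s\|_{-k}^2\,ds\le C\big(\|\rho_t\|_{-k}^2+A^2\big).\tag{3.7}$$

**Step 2: type I.** Here $z$ has data $(G'_T\rho_T,F'_s\rho_s)$. Lemma 3 and (3.7) give
$$\|Dz_t\|_{C^{n+1}}\le C\sup_s\mathbb E\|\rho_s\|_{-k}\le C\big(\|\rho_t\|_{-k}+A\big).$$
Since $\rho_t$ has zero mass, (3.5) yields $A^2\le C(\|\rho_t\|_{-k}+A)\|\rho_t\|_{-k}$. Hence $A\le C\|\rho_t\|_{-k}$.

We now use Datko's argument. Restarting the flow at time $r$, we get $\mathbb E\|\rho_s\|_{-k}^2\le C\,\mathbb E\|\rho_r\|_{-k}^2$ for $t\le r\le s$. Integrating in $r$ and using (3.7) gives
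$$(s-t)\,\mathbb E\|\rho_s\|_{-k}^2\le C\|\rho_t\|^2_{-k}.$$
So there is a fixed $\tau_0\ge1$ such that
$$\mathbb E\|\rho_{t+\tau_0}\|_{-k}^2\le\tfrac14\|\rho_t\|^2_{-k}\qquad\text{whenever }t+\tau_0\le T.\tag{3.8}$$
Iterating gives exponential decay in $L^2$. The representation of $z$ then gives $\|z_t\|_\infty\le C\|\rho_t\|_{-k}$.

We have shown that $\|K\sigma\|_{C^{n+2}}\le C\|\sigma\|_{-(n+1)}$ for every zero-mass measure $\sigma$. Take $\sigma=\delta_y-m$, and then mollified derivatives of $\delta_y$. This proves the bound on $K$. Consequently
$$\|U(t,\cdot,m')-U(t,\cdot,m)\|_{C^{n+2}}\le C\|m'-m\|_{-(n+1)}.\tag{3.9}$$

**Step 3: all types.** By Step 2, the right side of (3.5) is at most $C\|\rho_t\|_{-k}^2$ for every type. Hence (3.8) holds for every type, after increasing $\tau_0$.

Step 2 also gives $\|c_s\|_{TV}\le C\|\rho_s\|_{-k}$. By (3.2) and Gronwall's lemma, there is a constant $\Lambda$ such that $\|\rho_s\|_{-k}\le\Lambda\|\rho_t\|_{-k}$ on $[t,t+\tau_0]$, for every path $\omega$. Choose $p\in(2,3]$ with $\Lambda^{p-2}\le2$. Then $\mathbb E\|\rho_{t+\tau_0}\|_{-k}^p\le\frac12\|\rho_t\|_{-k}^p$, and iteration proves (3.4). ∎

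By density, the linear flows and the estimate (3.4) with $k=n$ extend to zero-mass initial data in $\mathcal X$. Suppose that an extra flux $c^0$ is added to a flow of type I or II. It may be adapted to any filtration in which $W$ is a Brownian motion. Duhamel's formula and (3.4), applied conditionally at time $r$, give
$$\big(\mathbb E\|\rho_s\|^p\big)^{1/p}\le Ce^{-\lambda(s-t)}\|\rho_t\|+C\int_t^se^{-\lambda(s-r)}\operatorname{ess\,sup}\|c^0_r\|_{TV}\,dr.\tag{3.10}$$

**Proposition 7.** *Let $p\in(2,3]$ be an exponent for which (3.4) holds with $k=n$. Set*
$$R(m,m')=U(t,\cdot,m')-U(t,\cdot,m)-K(t,m)(m'-m).$$
*Then $\|R(m,m')\|_{C^1}\le C\|m'-m\|^{p-1}$.*

*Proof.* Let $\eta_s=m'_s-m_s$, let $z$ be as in (3.6), and put $R_s=z_s-K_s\eta_s$. By Lemma 5(ii), $R$ has data $(g,\ e_s-D_2K_s[m_s\Gamma_sDR_s])$, where
$$
\begin{aligned}
g&=G(m'_T)-G(m_T)-G'_T\eta_T,\\
e_s&=F(m'_s)-F(m_s)-F'_s\eta_s-\mathcal B(Du'_s,Du_s)+D_2K_s\big[\eta_s(b'_s-b_s)+m_s(b'_s-b_s+\Gamma_sDz_s)\big].
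\end{aligned}
$$
By (A), Proposition 6 and (3.9), we have $\|g\|_{C^n}\le C\|\eta_T\|^2$ and $\|e_s\|_{C^n}\le C\|\eta_s\|^2$.

Let $\sigma$ be a measure with $\|\sigma\|\le1$ and mass $q$. Let $\rho$ start from $\sigma$ and have flux $-m\Gamma D(K^*\rho)$. Then $\rho_s-qm_s$ is a flow of type II with the bounded extra flux $-q\,m_s\Gamma_sD(K_s^*m_s)$. By (3.10), $\sup_s\mathbb E\|\rho_s\|^p\le C$.

In Lemma 5(i), applied to $R$ and $\rho$, the two terms containing $DR$ cancel. Therefore
$$|\langle R_t,\sigma\rangle|\le C\,\mathbb E\Big[\|\eta_T\|^2\|\rho_T\|+\int_t^T\|\eta_s\|^2\|\rho_s\|\,ds\Big].$$
Since $\|\eta_s\|\le2$, we have $\|\eta_s\|^2\le2\|\eta_s\|^{p-1}$. Hölder's inequality and (3.4) for type III bound the right side by $C\|\eta_t\|^{p-1}$. To conclude, take for $\sigma$ Dirac masses and their difference quotients. ∎

### Continuity of the linearized operators

Let $\varepsilon=\|m'-m\|/2$ and $m''=m'+\varepsilon(\delta_y-m')$. Then
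$$R(m,m'')-R(m,m')-R(m',m'')=\varepsilon\,\big(K(t,m')-K(t,m)\big)(\delta_y-m').$$
The normalization of $K$ gives $(K(t,m')-K(t,m))m'=-K(t,m)(m'-m)=O(\varepsilon)$. By Proposition 7,
$$\|K(t,m')-K(t,m)\|_\infty\le C\|m'-m\|^{p-2}.$$
Since $K$ is bounded in $C^{n+2,n+1}$, it follows that $m\mapsto K(t,m)\in C^{n+1,n}$ has a modulus of continuity independent of $t,T,\beta$. We denote any such modulus by $\varpi$.

Define two kernels, depending on $(t,m)$, by
$$\kappa_{\rm I}(x,y)=\Gamma(y)\big(D_1K(y,x)-D_1K(y,0)\big),\qquad\kappa_{\rm II}(x,y)=\Gamma(y)D_2K(x,y).$$
Both are bounded in $C^{n,n}$. Both have modulus $\varpi$ in $m$ for the norm $\sup_y\|\kappa(\cdot,y)\|_{C^n}$. For either kernel, set
$$\kappa\rho(y)=\langle\kappa(\cdot,y),\rho\rangle,\qquad\mathcal A(t,m)\rho=b(t,\cdot,m)\,\rho-m\,\kappa(t,m)\rho.$$
As operators from $\mathcal X$ to $\mathcal X^d$,
$$\|\mathcal A(t,m)\|\le C,\qquad\|\mathcal A(t,m)-\mathcal A(t,m')\|\le\varpi(\|m-m'\|).\tag{3.11}$$

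All three types of perturbation solve
$$\rho_s=S^*_{t,s}\rho_t-\int_t^sS^*_{r,s}\operatorname{div}(\mathcal A_r\rho_r)\,dr.\tag{3.12}$$
For types I and II, $\mathcal A_r$ is $\mathcal A_{\rm I}(r,m_r)$ and $\mathcal A_{\rm II}(r,m_r)$ respectively. For type III it is $\int_0^1\mathcal A_{\rm I}(r,(1-\theta)m_r+\theta m'_r)\,d\theta$, because $\mathcal A_{\rm I}$ is the derivative of $m\mapsto m\,b(r,\cdot,m)$.

**Lemma 8.** *There is $\beta_0>0$ such that, for $\beta\le\beta_0$, the estimate (3.4) holds with $k=n$ and $p=3$, and $|\operatorname{Tr}D^2_{mm}U(t,x,m,y,y)|\le C$.*

*Proof.* Keep the function $U$ fixed, and regard the flows on $[t,t+\tau_0]$ as functions of the path $\omega-\omega_t$. A superscript $0$ refers to the zero path.

Suppose that $|\omega_s-\omega_t|\le\varepsilon$ on this interval. Since $b$ is uniformly Lipschitz, synchronous coupling gives $\mathbf d_1(m_s,m^0_s)\le C\varepsilon$, and likewise for $m'$. Heat kernel bounds give
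$$\|(S_{r,s}-S^0_{r,s})^*\sigma\|\le C\varepsilon^{1/2}(s-r)^{-1/4}\|\sigma\|,$$
$$\|(S_{r,s}-S^0_{r,s})^*\operatorname{div}\sigma\|\le C\varepsilon^{1/2}(s-r)^{-3/4}\|\sigma\|.$$
By (3.11), (3.12) and Gronwall's lemma,
$$\|\rho_{t+\tau_0}-\rho^0_{t+\tau_0}\|\le C\big(\varepsilon^{1/2}+\varpi(C\varepsilon)\big)\|\rho_t\|.$$

The ratio $\|\rho_{t+\tau_0}\|/\|\rho_t\|$ is at most $\Lambda$ for every path. Its $L^3$ distance from the deterministic number $\|\rho^0_{t+\tau_0}\|/\|\rho_t\|$ therefore tends to $0$ as $\beta\to0$, uniformly in all other parameters. By (3.8), its $L^2$ norm is at most $\frac12$. So its $L^3$ norm is at most $\frac34$ for small $\beta$. Iteration gives (3.4) with $p=3$.

Proposition 7 now gives $|\frac{\delta^2U}{\delta m^2}(t,x,m)(\sigma,\sigma)|\le C\|\sigma\|^2$ when $\sigma$ is smooth with zero mass and $m$ has a smooth positive density. By continuity this holds for all $m$. Let $\sigma$ tend to $\partial_l\delta_y$ by mollification, and sum over $l$. ∎

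## 4. The reference particle system

This section holds for all $\beta\ge0$ and $n\ge2$. Put $b^j(t,\mathbf x)=b(t,x_j,m^j_{\mathbf x})$ and consider
$$dX^j_s=b^j(s,\mathbf X_s)\,ds+\sqrt2\,dB^j_s+d\omega_s.\tag{4.1}$$
Let $L$ be its generator and $P_{t,s}$ its transition operator. By Section 3, $|D_jb^j|\le C$ and $|D_ib^j|\le C/N$ for $i\ne j$.

For a function $f$ on $\mathbb T^N$, let $\|Df\|_\infty$ be the supremum of the Euclidean norm of its full gradient. Let $[f]=\max_j\|D_jf\|_\infty$.

Let $\pi_i\mathbf x$ be $\mathbf x$ with $x_i$ replaced by $0$. The *$i$-decoupled system* is obtained from (4.1) by replacing $b^j$ with $b^j\circ\pi_i$ for each $j\ne i$. In this system the other particles do not see particle $i$. We denote its transition operator by $\hat P^i_{t,s}$.

**Lemma 9.** *Let $0<h=s-t\le\tau$. Then:*

*(a) $[P_{t,s}f]+[\hat P^i_{t,s}f]\le C_\tau[f]$.*

*(b) $|DP_{t,s}f|\le C(1\wedge h)^{-1/2}(P_{t,s}f^2)^{1/2}$.*

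*(c) $\|D_iP_{t,s}f\|_\infty\le Ce^{-\lambda h}\|D_if\|_\infty+C_\tau N^{-1/2}\|Df\|_\infty$.*

*(d) $\|D_iP_{t,s}f\|_\infty\le C(1\wedge h)^{-1/2}e^{-\lambda h}\|f\|_\infty$, provided $N$ is large enough in terms of $\tau$.*

*Proof.* The matrix $(D_ib^j)$ has bounded operator norm on both $\ell^1$ and $\ell^2$. So the Jacobian $J^{ji}_s=\partial X_s^j/\partial x_i$ satisfies $\sum_j|J_s^{ji}|\le C_\tau$ and $\|J_s\|_{\ell^2\to\ell^2}\le C_\tau$. The same is true for the decoupled system. This proves (a).

For $h\le1$, (b) follows from the Bismut formula [18]
$$DP_{t,s}f\cdot\xi=\frac1{\sqrt2\,h}\,\mathbb E\Big[f(\mathbf X_s)\int_t^sJ_r\xi\cdot d\mathbf B_r\Big].$$
For $h>1$, apply this case to $P_{t+1,s}f$ and use Jensen's inequality.

For (c), let $\hat J$ solve $\partial_r\hat J=D_ib^i(r,\mathbf X_r)\hat J$ with $\hat J_t=I$. It is a functional of the path, bounded by $C_\tau$. Inserting $\sum_j|J^{ji}|\le C_\tau$ in the equation for $J$ gives $|J^{ii}-\hat J|\le C_\tau/N$, and $|J^{ji}|\le C_\tau/N$ for $j\ne i$. Hence
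$$D_iP_{t,s}f=\mathbb E\big[\hat J_s^{\top}D_if(\mathbf X_s)\big]+O\big(C_\tau N^{-1/2}\|Df\|_\infty\big).$$
Next, $\sum_{j\ne i}|b^j-b^j\circ\pi_i|^2\le C/N$. By Girsanov's theorem and Pinsker's inequality, the path laws of (4.1) and of the $i$-decoupled system differ by at most $C_\tau N^{-1/2}$ in total variation.

For the decoupled system, the expectation above equals $D_i\hat P^i_{t,s}f$. Given $W$ and $(B^j)_{j\ne i}$, particle $i$ of that system moves in a fixed environment with bounded drift. Lemma 3 gives $|D_i\hat P^i_{t,s}f|\le Ce^{-\lambda h}\|D_if\|_\infty$. This proves (c).

Part (d) follows from (b) when $h\le1$. When $h>1$, apply (c) to $P_{s-1,s}f$, use (b), and take $N$ so large that $C_\tau N^{-1/2}\le e^{-\lambda\tau}$. ∎

From now on we fix $\lambda$ so that both (3.10) and Lemma 9 hold.

**Lemma 10.** *On $[t,t+\tau]$, let $dX^j=a^j\,ds+\sqrt2\,dB^j+d\omega$ with adapted drifts $|a^j|\le C$. Let $dM^j=2^{-1/2}\theta^j\cdot dB^j$, with $\mathbb E|M_s^j|^2+\mathbb E|\theta_s^j|^2\le C_\tau$. For a set $I$ of at least $N-1$ indices, put $\nu_s=|I|^{-1}\sum_{j\in I}M^j_s\delta_{X_s^j}$. Then*
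$$\nu_s=S^*_{t,s}\nu_t-\int_t^sS_{r,s}^*\operatorname{div}\Big(\frac1{|I|}\sum_{j\in I}(M^j_ra_r^j+\theta_r^j)\,\delta_{X_r^j}\Big)dr+\xi_s,\tag{4.2}$$
*where $\mathbb E\|\xi_s\|_{-1}\le C_\tau\epsilon_N$.*

*If $M^j\equiv1$ and $n>\frac d2+1$, then also $\mathbb E\|\xi_s\|^2\le C(s-t)/N$, and $\mathbb E[\xi_s\mid W,B^i]=0$ for $i\notin I$.*

*Proof.* Define $\xi_s$ by (4.2). By (2.1), $\mathbb E\|\xi_s\|_{TV}\le C_\tau$.

For smooth $\psi$ put $\psi_r=e^{(s-r)\Delta}\psi$. Itô's formula for $M^j_r\psi_r(X^j_r-\omega_r)$ gives
$$\langle\psi(\cdot-\omega_s),\xi_s\rangle=\frac1{|I|}\sum_{j\in I}\int_t^s\big(\sqrt2\,M_r^jD\psi_r+2^{-1/2}\theta_r^j\,\psi_r\big)(X_r^j-\omega_r)\cdot dB^j_r.$$
Taking for $\psi$ a Fourier mode, we find $\mathbb E|\hat\xi_s(q)|^2\le C_\tau/N$ for every $q\in\mathbb Z^d$. Smoothing test functions by the heat kernel gives, for $\varepsilon>0$,
$$\|\xi\|_{-1}\le C\Big(\sum_q\frac{e^{-\varepsilon|q|^2}}{1+|q|^2}|\hat\xi(q)|^2\Big)^{1/2}+C\sqrt\varepsilon\,\|\xi\|_{TV}.$$
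The choice $\varepsilon=N^{-2/d}$ proves the first claim.

If $M^j\equiv1$, the same formula gives $\mathbb E|\hat\xi_s(q)|^2\le C|q|^2(s-t)/N$. The second bound follows because $\|\xi\|\le C\|\xi\|_{H^{-n}}$ and $2n-2>d$. Finally, the $B^j$ with $j\ne i$ remain Brownian motions when $\sigma(W,B^i)$ is added to the initial $\sigma$-field. So the conditional mean vanishes. ∎

We record a consequence. Suppose that $\mathbf X_t=\mathbf x$ and $|a^j_s-b(s,X^j_s,m_{\mathbf X_s})|\le\varepsilon$. Let $m_s$ be the equilibrium flow from $(t,m_{\mathbf x})$. The map $m\mapsto m\,b(s,\cdot,m)$ is Lipschitz for $\|\cdot\|_{-1}$. Subtract (2.4) from (4.2) with $M^j\equiv1$, and apply Gronwall's lemma. This gives
$$\mathbb E\|m_{\mathbf X_s}-m_s\|_{-1}\le C_\tau(\epsilon_N+\varepsilon),\qquad t\le s\le t+\tau.\tag{4.3}$$

### Stability of the linearized system

For a family $Z=(Z^i)_{i\le N}$ of $\mathbb R^d$-valued functions of $(s,\mathbf x)$, put $|Z(s)|_\infty=\max_i\|Z^i(s)\|_\infty$. For $\kappa\in\{\kappa_{\rm I},\kappa_{\rm II}\}$, put
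$$(\mathcal KZ)^i(s,\mathbf x)=\frac1N\sum_j\kappa(s,m_{\mathbf x})(x_i,x_j)\cdot Z^j(s,\mathbf x).$$
The point of the next result is that its constant does not depend on $\tau$.

**Proposition 11.** *For each $\tau\ge1$ there is $N(\tau)$, independent of $T$ and $\beta$, with the following property. Let $N\ge N(\tau)$ and $t_1-t_0\le\tau$. Let $Z,\chi$ be bounded Borel families satisfying*
$$Z^i(t)=\chi^i(t)-\int_t^{t_1}D_iP_{t,s}(\mathcal KZ)^i(s)\,ds,\qquad t\in[t_0,t_1].\tag{4.4}$$
*Then*
$$|Z(t_0)|_\infty\le C\sup_{s\in[t_0,t_1]}e^{-\lambda(s-t_0)/4}|\chi(s)|_\infty.$$

*Proof.* Put $Z^\sharp(t)=\sup_{s\in[t,t_1]}e^{-\lambda(s-t)/4}|Z(s)|_\infty$, and define $\chi^\sharp$ in the same way. Put $\bar Z=\frac1N\sum_j|Z^j|$. Fix $(t,\mathbf x)$ and let $\mathbf X$ solve (4.1) from this point.

**Step 1: an exact duality.** Let
$$\zeta^j_s=e^{-\lambda(s-t)/2}\,\frac{Z^j}{|Z^j|}(s,\mathbf X_s),$$
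with the convention $0/0=0$. Define $M^j$ by the linear system
$$dM^j_s=2^{-1/2}\theta_s^j\cdot dB_s^j,\qquad M_t^j=0,\qquad\theta^j_s=\zeta_s^j-\frac1N\sum_iM_s^i\,\kappa(s,m_{\mathbf X_s})(X_s^i,X_s^j).$$
Its coefficients are bounded, so $\mathbb E|M^j_s|^2+\mathbb E|\theta^j_s|^2\le C_\tau$.

The function $\phi^i(s)=-\int_s^{t_1}P_{s,r}(\mathcal KZ)^i(r)\,dr$ solves $(\partial_s+L)\phi^i=(\mathcal KZ)^i$ and vanishes at $t_1$. It belongs to $W^{1,2}_q$ for every $q<\infty$. By (4.4), $D_i\phi^i=Z^i-\chi^i$.

By the Itô–Krylov formula, the drift of $\sum_iM^i_s\phi^i(s,\mathbf X_s)$ is
$$\sum_iM^i(\mathcal KZ)^i+\sum_i\theta^i\cdot(Z^i-\chi^i)=\sum_j\big(\zeta^j\cdot Z^j-\theta^j\cdot\chi^j\big).$$
This process vanishes at both $t$ and $t_1$. Hence
$$\int_t^{t_1}e^{-\lambda(s-t)/2}\,P_{t,s}\bar Z(s)(\mathbf x)\,ds=\mathbb E\int_t^{t_1}\frac1N\sum_j\theta_s^j\cdot\chi^j(s,\mathbf X_s)\,ds.\tag{4.5}$$

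**Step 2: decay of $\theta$.** Let $\nu_s=\frac1N\sum_jM_s^j\delta_{X_s^j}$. Then $|\theta_s^j|\le e^{-\lambda(s-t)/2}+C\|\nu_s\|$. By Lemma 10,
$$\nu_s=-\int_t^sS^*_{r,s}\operatorname{div}\big(\mathcal A(r,m_{\mathbf X_r})\nu_r+c_r^0+c_r^1\big)\,dr+\xi_s.$$
Here $c^0_r=\frac1N\sum_j\zeta_r^j\delta_{X^j_r}$. The term $c^1$ comes from replacing $m^j_{\mathbf X}$ by $m_{\mathbf X}$ in $b^j$, so $\mathbb E\|c^1_r\|_{TV}\le C_\tau/N$.

Let $m_r$ be the equilibrium flow from $(t,m_{\mathbf x})$, and let $\rho$ solve
$$\rho_s=-\int_t^sS^*_{r,s}\operatorname{div}\big(\mathcal A(r,m_r)\rho_r+c^0_r\big)\,dr.$$
This is a zero-mass flow of type I or II with extra flux $c^0$. By (3.10), $\mathbb E\|\rho_s\|\le Ce^{-\lambda(s-t)/2}$. Also $\|\rho_s\|\le C_\tau$ pathwise. By (3.11) and Gronwall's lemma,
$$\mathbb E\|\nu_s-\rho_s\|\le C_\tau\Big(\epsilon_N+\sup_r\mathbb E\,\varpi\big(\|m_{\mathbf X_r}-m_r\|\big)\Big).$$
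By (4.3), this is at most $e^{-\lambda\tau/2}$ once $N\ge N(\tau)$. Therefore $\mathbb E|\theta^j_s|\le Ce^{-\lambda(s-t)/2}$, and (4.5) yields
$$\int_t^{t_1}e^{-\lambda(s-t)/2}\,P_{t,s}\bar Z(s)(\mathbf x)\,ds\le C\chi^\sharp(t).\tag{4.6}$$

**Step 3: from the mean to the supremum.** We have $|(\mathcal KZ)^i|\le C\bar Z\le C|Z|_\infty$. Let $\varepsilon\in(0,1)$, and split the integral in (4.4) according to the size of $s-t$.

By Lemma 9(d), the ranges $s-t<\varepsilon$ and $s-t>1/\varepsilon$ contribute at most
$$C\big(\sqrt\varepsilon+e^{-\lambda/(2\varepsilon)}\big)Z^\sharp(t).$$
Fix $\varepsilon$, independently of $\tau$, so that this is at most $\frac12Z^\sharp(t)$.

On the remaining range, Lemma 9(b) bounds the integrand by $C\big(|Z(s)|_\infty\,P_{t,s}\bar Z(s)\big)^{1/2}$. The Cauchy–Schwarz inequality and (4.6) give
$$|Z(t)|_\infty\le\chi^\sharp(t)+\tfrac12Z^\sharp(t)+C\big(Z^\sharp(t)\chi^\sharp(t)\big)^{1/2}.$$
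Multiply by $e^{-\lambda(t-t_0)/4}$ and take the supremum over $t\in[t_0,t_1]$. We obtain
$$Z^\sharp(t_0)\le\chi^\sharp(t_0)+\tfrac12Z^\sharp(t_0)+C\big(Z^\sharp(t_0)\chi^\sharp(t_0)\big)^{1/2}.$$
Hence $Z^\sharp(t_0)\le C\chi^\sharp(t_0)$. ∎

### Mixing

**Proposition 12.** *There are $N_1$ and $\lambda_1>0$, independent of $T$ and $\beta$, such that for $N\ge N_1$ and all $t\le s$,*
$$[P_{t,s}f]\le Ce^{-\lambda_1(s-t)}[f].$$

*Proof.* By Lemma 9(a), it suffices to find $\tau$ such that $[P_{t_0,t_1}f]\le\frac12$ whenever $t_1=t_0+\tau$, $[f]\le1$ and $N$ is large.

Put
$$\Psi(t)=P_{t,t_1}f,\qquad\hat\Psi^i(t)=\hat P^i_{t,t_1}(f\circ\pi_i),\qquad\phi^i=\Psi-\hat\Psi^i.$$
The function $\hat\Psi^i$ does not depend on $x_i$. So $Z^i:=D_i\Psi=D_i\phi^i$, and
$$-(\partial_t+L)\phi^i=\sum_{j\ne i}(b^j-b^j\circ\pi_i)\cdot D_j\hat\Psi^i.\tag{4.7}$$
By Lemma 9(a), both $Z$ and the right side of (4.7) are bounded by $C_\tau$. We also have $\|\phi^i(t_1)\|_\infty\le C$ and $[\phi^i(t_1)]\le2$. Lemma 9(b) therefore gives
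$$\|D\phi^i(s)\|_\infty\le C_\tau(t_1-s)^{-1/2}.$$

By the uniform continuity of $\kappa_{\rm I}$ in $m$,
$$b^j-b^j\circ\pi_i=-\frac1N\big(\kappa_{\rm I}(t,m_{\mathbf x})(x_i,x_j)+o(1)\big).$$
Moreover $D_j\hat\Psi^i=Z^j-D_j\phi^i$, and $\frac1N\sum_j|D_j\phi^i|\le N^{-1/2}|D\phi^i|$. So the right side of (4.7) equals $-(\mathcal K_{\rm I}Z)^i+e^i$, where
$$\|e^i(s)\|_\infty\le C_\tau\,o(1)\,(t_1-s)^{-1/2}.$$

Thus (4.4) holds with
$$\chi^i(s)=D_iP_{s,t_1}\phi^i(t_1)+\int_s^{t_1}D_iP_{s,r}e^i(r)\,dr.$$
The first term is at most $Ce^{-\lambda(t_1-s)}$. This follows from Lemma 9(a) when $t_1-s\le1$, and from Lemma 9(d) otherwise. The second term is at most $C_\tau o(1)$ by Lemma 9(b).

Proposition 11 gives $[\Psi(t_0)]\le Ce^{-\lambda\tau/4}+C_\tau o(1)$. Choose first $\tau$ and then $N_1$. ∎

Combine Proposition 12 with Lemma 9(b). For $N\ge N_1$ and integers $k\ge1$, we obtain
$$
\begin{aligned}
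[P_{t,t+k}f]&\le Ce^{-\lambda_1k}\|f\|_\infty,\\
\operatorname{osc}P_{t,t+k}f+\|DP_{t,t+k}f\|_\infty&\le C\min\{1,Ne^{-\lambda_1k}\}\|f\|_\infty.
\end{aligned}\tag{4.8}
$$

## 5. The consistency error

We use the formulas of [1, Section 6.1] for the derivatives of $u^i$. For $j\ne i$,
$$D_ju^i=\frac1{N-1}D_2K(t,m^i_{\mathbf x})(x_i,x_j).\tag{5.1}$$
Put $\ell^i=\ell(t,x_i,m^i_{\mathbf x})$. As in [1], the master equation then gives $-(\partial_t+L)u^i=\ell^i+r^i$, where
$$r^i=-\frac1{(N-1)^2}\sum_{j\ne i}\operatorname{Tr}D^2_{mm}U(t,x_i,m^i_{\mathbf x},x_j,x_j)+\sum_{j\ne i}D_ju^i\cdot\big(b(t,x_j,m_{\mathbf x}^i)-b^j\big).$$
For large $\beta$ we have no horizon-free bound on $D^2_{mm}U$. We therefore estimate the integrated error
$$\mathcal E^i_{t,s}=\int_t^sP_{t,q}r^i(q)\,dq=u^i(t)-P_{t,s}u^i(s)-\int_t^sP_{t,q}\ell^i(q)\,dq.\tag{5.2}$$
Let $\beta_0$ be given by Lemma 8. Set $\gamma_0=(p-1)/2>\frac12$, with $p$ given by Proposition 6.

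**Lemma 13.** *In both cases of Theorem 1,*
$$\|\mathcal E^i_{t,s}\|_\infty+\|D\mathcal E^i_{t,s}\|_\infty\le C_\tau N^{-\gamma}\qquad\text{for }s-t\le\tau.$$

*Proof.* We first show that
$$\|\mathcal E^i_{t,t+h}\|_\infty\le C(h/N)^\gamma,\qquad0<h\le1.\tag{5.3}$$
In case 1, Lemma 8 gives $|r^i|\le C/N$, and (5.3) follows.

In case 2, let $\mathbf X$ solve (4.1) from $(t,\mathbf x)$. Let $m_s$ be the equilibrium flow from $(t,m^i_{\mathbf x})$, and let
$$d\bar X_s=b_s(\bar X_s)\,ds+\sqrt2\,dB^i_s+d\omega_s,\qquad\bar X_t=x_i.$$
Put $\eta_s=m^i_{\mathbf X_s}-m_s$, $y_s=X^i_s-\bar X_s\in\mathbb R^d$ and $\mathcal G=\sigma(W,B^i)$. The processes $m$ and $\bar X$, and the operators $S_{r,s}$, are $\mathcal G$-measurable.

For $\Phi\in\{U,b,\ell\}$, Lemma 4, (3.9) and Proposition 7 give
$$\Phi(s,X_s^i,m^i_{\mathbf X_s})-\Phi(s,\bar X_s,m_s)=\mathcal L^\Phi_s(y_s,\eta_s)+O\big((|y_s|+\|\eta_s\|)^{2\gamma}\big).\tag{5.4}$$
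Here $\mathcal L_s^\Phi$ is the differential of $\Phi$ at $(\bar X_s,m_s)$. It is a uniformly bounded, $\mathcal G$-measurable linear map on $\mathbb R^d\times\mathcal X$. In the same way, in the norm $\|\cdot\|$,
$$m^i_{\mathbf X_s}\,b(s,\cdot,m^i_{\mathbf X_s})-m_sb_s=\mathcal A_{\rm I}(s,m_s)\eta_s+O(\|\eta_s\|^{2\gamma}).$$

Apply Lemma 10 with $M^j\equiv1$ and $I=\{j\ne i\}$. For $s\le t+h$ it gives
$$\eta_s=\xi_s-\int_t^sS^*_{r,s}\operatorname{div}\big(\mathcal A_{\rm I}(r,m_r)\eta_r+O(\|\eta_r\|^{2\gamma})\big)\,dr+O(h/N).$$
The last term accounts for $|b^j-b(r,X^j_r,m^i_{\mathbf X_r})|\le C/N$. Since $\|\eta\|\le2$ and $2\gamma\ge1$, Gronwall's lemma yields $\mathbb E\|\eta_s\|^2\le Ch/N$.

Now condition the same equation on $\mathcal G$, which removes $\xi_s$. Since $2\gamma\le2$, Gronwall's lemma yields
$$\mathbb E\big\|\mathbb E[\eta_s\mid\mathcal G]\big\|\le C(h/N)^\gamma.$$
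The time derivative of $y_s$ is (5.4) with $\Phi=b$. The same two steps give
$$\mathbb E|y_s|^2\le Ch/N,\qquad\mathbb E\big|\mathbb E[y_s\mid\mathcal G]\big|\le C(h/N)^\gamma.$$
Hence the expectation of (5.4) is $O((h/N)^\gamma)$.

By (2.2) and (2.3),
$$u^i(t,\mathbf x)=\mathbb E\Big[U(t+h,\bar X_{t+h},m_{t+h})+\int_t^{t+h}\ell(s,\bar X_s,m_s)\,ds\Big].$$
Inserting this in (5.2) proves (5.3).

It remains to bound the gradient. Put $t_k=t+2^{-k}h$. Then
$$\mathcal E^i_{t,t+h}=\sum_{k\ge0}P_{t,t_{k+1}}\mathcal E^i_{t_{k+1},t_k}.$$
By Lemma 9(b) and (5.3), and since $\gamma>\frac12$,
$$\|D\mathcal E^i_{t,t+h}\|_\infty\le CN^{-\gamma}\sum_{k\ge0}(2^{-k}h)^{\gamma-1/2}\le CN^{-\gamma}.$$
For longer intervals, split into unit intervals and use Lemma 9(b) again. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

Put $w^i=v^i-u^i$, $Z^i=D_iw^i$ and $b_v^j=-D_pH(x_j,D_jv^j)$. Subtracting the equation for $u^i$ from (1.1) gives
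$$-(\partial_t+L)w^i=-r^i-\mathcal B(D_iv^i,D_iu^i)+\sum_{j\ne i}(b_v^j-b^j)\cdot(D_ju^i+D_jw^i),\qquad w^i(T)=0.$$
For $t_*\in[0,T]$ define
$$\mathsf a(t_*)=\max_i\sup_{t\ge t_*}\|D_iw^i(t)\|_\infty,\qquad\mathsf g(t_*)=\max_i\sup_{t\ge t_*}\|Dw^i(t)\|_\infty.$$
These functions are continuous, vanish at $T$, and satisfy $\mathsf a\le\mathsf g$.

Let $\delta\in(0,1)$ be a constant to be chosen. Suppose that
$$\mathsf g(t_*)\le\delta N^{-1/2}.\tag{6.1}$$
We omit $t_*$ from the notation and work on $[t_*,T]$.

We have $b^j_v-b^j=-\Gamma(t,x_j,m^j_{\mathbf x})Z^j+O(|Z^j|^2)$. Also,
$$\sum_j|Z^j|\,|D_jw^i|\le\sqrt N\,\mathsf a\,\mathsf g\le\delta\,\mathsf a.$$
Using (5.1) and the uniform continuity of $K$ and $\Gamma$ in $m$, we obtain
$$-(\partial_t+L)w^i=-r^i-(\mathcal K_{\rm II}Z)^i+e^i,\qquad|e^i|\le(C\delta+o(1))\,\mathsf a.\tag{6.2}$$

**Step 1: the diagonal derivatives.** Let $t_0\ge t_*$ and $t_1=\min(t_0+\tau,T)$. By (6.2), equation (4.4) holds with the kernel $\kappa_{\rm II}$ and
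$$\chi^i(s)=D_iP_{s,t_1}w^i(t_1)-D_i\mathcal E^i_{s,t_1}+\int_s^{t_1}D_iP_{s,r}e^i(r)\,dr.$$
Lemma 9(b), Lemma 9(c) and Lemma 13 give
$$|\chi(s)|_\infty\le Ce^{-\lambda(t_1-s)}|Z(t_1)|_\infty+C_\tau\big(N^{-1/2}\mathsf g+N^{-\gamma}+(\delta+o(1))\,\mathsf a\big).$$
Either $t_1-t_0=\tau$ or $Z(t_1)=0$. Apply Proposition 11 and take the supremum over $t_0$:
$$\mathsf a\le\big(Ce^{-\lambda\tau/4}+C_\tau(\delta+o(1))\big)\mathsf a+C_\tau\big(N^{-1/2}\mathsf g+N^{-\gamma}\big).$$
Fix $\tau$ large and then $\delta$ small, both independently of $T$, $N$ and $\beta$. For large $N$ we get
$$\mathsf a\le C\big(N^{-1/2}\mathsf g+N^{-\gamma}\big).\tag{6.3}$$

**Step 2: the full gradient.** Let $t\ge t_*$ and $s_k=\min(t+k,T)$. By (6.2),
$$w^i(t)=\sum_{0\le k<T-t}P_{t,t+k}\varphi_k,\qquad\varphi_k=-\mathcal E^i_{s_k,s_{k+1}}+\int_{s_k}^{s_{k+1}}P_{s_k,r}\big(e^i-(\mathcal K_{\rm II}Z)^i\big)(r)\,dr.$$
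By Lemma 13 and Lemma 9(b),
$$\|\varphi_k\|_\infty+\|D\varphi_k\|_\infty\le C(N^{-\gamma}+\mathsf a).$$
We use this bound directly for $k=0$, and we use (4.8) for $k\ge1$. Since $\sum_k\min\{1,Ne^{-\lambda_1k}\}\le C\log N$, we obtain
$$
\begin{aligned}
[w^i(t)]&\le C\,(N^{-\gamma}+\mathsf a),\\
\|w^i(t)\|_\infty&\le C(1+T-t)\,(N^{-\gamma}+\mathsf a),\\
\operatorname{osc}w^i(t)+\|Dw^i(t)\|_\infty&\le C\log N\,(N^{-\gamma}+\mathsf a).
\end{aligned}\tag{6.4}
$$

**Step 3: closing the bootstrap.** For large $N$, the estimates (6.3) and (6.4) give
$$\mathsf a\le CN^{-\gamma},\qquad\mathsf g\le CN^{-\gamma}\log N.$$
Recall that $\gamma>\frac12$. So there is $N_0$, independent of $T$ and $\beta$, such that for $N\ge N_0$ the hypothesis (6.1) implies $\mathsf g(t_*)\le\frac12\delta N^{-1/2}$.

Since $\mathsf g$ is continuous and $\mathsf g(T)=0$, it follows that (6.1) holds with $t_*=0$. Then (6.4) proves (1.3)–(1.5) for $N\ge N_0$.

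**Step 4: small $N$.** Let $N<N_0$. Write
$$H(x_i,D_iv^i)=H(x_i,0)+\int_0^1D_pH(x_i,\theta D_iv^i)\,d\theta\cdot D_iv^i.$$
Then $v^i$ solves a linear equation on $\mathbb T^N$ with bounded drift and bounded source. Hence $|v^i|\le C(1+T-t)$. Lemma 3 in dimension $Nd$, applied conditionally on $W$, gives $\|Dv^i\|_\infty\le C$.

The same two bounds hold for $u^i$, by Lemma 4 and Proposition 6. So (1.3)–(1.5) hold for $N<N_0$ after enlarging $C$. ∎

### Proof of Corollary 2

By (1.3), the drift of $Y^j$ differs from $b(s,Y^j_s,m_{\mathbf Y_s})$ by at most $CN^{-\gamma}\le C\epsilon_N$.

Given $t$, let $\tilde m$ be the equilibrium flow from $(t,m_{\mathbf Y_t})$. Conditionally on the past at time $t$, apply (4.3) to $m_{\mathbf Y}-\tilde m$. Apply (3.4), with type III and $k=1$, to $\tilde m-m$. For $t\le s\le t+\tau$ this gives
$$\mathbb E\|m_{\mathbf Y_s}-m_s\|_{-1}\le C_\tau\epsilon_N+Ce^{-\lambda(s-t)}\,\mathbb E\|m_{\mathbf Y_t}-m_t\|_{-1}.$$
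Choose $\tau$ with $Ce^{-\lambda\tau}\le\frac12$ and iterate. ∎
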